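\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, tikz, hyperref}
\usepackage[margin=1.15in]{geometry}

\newcounter{res}[section]
\numberwithin{res}{section}
\newtheorem{thm}[res]{Theorem}
\newtheorem{lem}[res]{Lemma}
\newtheorem{prop}[res]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[res]{Definition}

\newcommand{\kup}[1]{\left\langle #1 \right\rangle}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Gd}{G_d}
\newcommand{\Tait}{\mathrm{Tait}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak{a}}

\title{Regular SL(3) foams and the dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the state space of the dodecahedral graph in the original unoriented SL(3) foam theory of Khovanov and Robert, over every graded base ring. Inside the free module of rank 60 provided by conical foams, regular foams span a proper submodule, cut out by one linear condition. This submodule is not free. The combinatorial Kronheimer--Mrowka homology of the dodecahedron has dimension 58, as Boozer's computations suggested, although the graph has 60 Tait colorings. For $n$ disjoint dodecahedra the dimension is $58^n$. No computer calculations are used.
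\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The instanton homology $J^\sharp(\Gamma)$ of Kronheimer and Mrowka~\cite{KM1} is an $\FF_2$-vector space attached to a spatial trivalent graph $\Gamma$. For plane graphs, also called webs, its dimension is conjectured to be the number $|\Tait(\Gamma)|$ of Tait colorings, and the four color theorem would follow from this. In the same paper Kronheimer and Mrowka proposed a combinatorial counterpart $J^\flat$ of their theory. Khovanov and Robert~\cite{KR1} constructed it, along with equivariant versions, from an unoriented form of the Robert--Wagner foam evaluation~\cite{RW}.

Let $\kk$ be a field of characteristic two and $R=\kk[E_1,E_2,E_3]$ the ring of symmetric polynomials in $X_1,X_2,X_3$, with $\deg X_i=2$. Each graded homomorphism $\phi\colon R\to S$ of commutative $\kk$-algebras gives a state space $\kup{\Gamma}_\phi$, which is a graded $S$-module. Three cases are of particular interest.
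\begin{itemize}
\item The identity of $R$ gives the $R$-module $\kup{\Gamma}$.
\item The map $\phi_E\colon R\to\kk[E]$ with $E_1,E_2\mapsto 0$ and $E_3\mapsto E$ gives $\kup{\Gamma}_E$. This module is free of rank $|\Tait(\Gamma)|$ by~\cite[Proposition~4.18]{KR1}.
\item The map $\phi_0\colon R\to\kk$ with $E_1,E_2,E_3\mapsto 0$ gives the vector space $\kup{\Gamma}_0$. For $\kk=\FF_2$ this is $J^\flat(\Gamma)$.
\end{itemize}
By~\cite{KR1} and~\cite{KM3},
\begin{equation}\label{eq:ineq}
\dim J^\flat(\Gamma)\ \le\ |\Tait(\Gamma)|\ \le\ \dim J^\sharp(\Gamma).
\end{equation}
Both are equalities if $\Gamma$ can be reduced to the empty web by removing faces with at most four sides. Khovanov and Robert raised the questions of whether $\kup{\Gamma}$ is always free and whether the first inequality is always an equality.

The smallest web that cannot be reduced is the dodecahedral graph $\Gd$, which has $60$ Tait colorings. Kronheimer and Mrowka found that $\dim J^\flat(\Gd)\ge 58$, see~\cite{KM1,KM2} and~\cite[Theorem~2.4]{Bo1}. Boozer~\cite{Bo1} showed that the dimension is $58$ or $60$, and his computer search through thousands of foams pointed to $58$. Such a search bounds the dimension only from below. Later Boozer~\cite{Bo2} proved that $J^\flat$ and $J^\sharp$ are different functors, by an argument on a larger web that leaves the dimension of its state space undecided. To our knowledge, no web was known for which the first inequality in~(\ref{eq:ineq}) is strict.

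In~\cite{KR2} Khovanov and Robert enlarged the supply of foams by allowing cones over more general webs. Their main result is that the resulting conical state space $\kup{\Gd}^c$ is free of graded rank
\[
10[2][3]=10q^{-3}+20q^{-1}+20q+10q^3 .
\]
They related the two theories by maps
\begin{equation}\label{eq:twomaps}
\kup{\Gamma}^c\hookleftarrow\kup{\Gamma}^i\twoheadrightarrow\kup{\Gamma},
\end{equation}
where $\kup{\Gamma}^i$ is the span of the usual, or \emph{regular}, foams in $\kup{\Gamma}^c$, and they posed the problem of computing these spaces and maps for $\Gd$. We solve this problem. Braces denote grading shifts, so that $S\{aq^n\}$ is a free $S$-module on $a$ generators of degree $n$. Put
\[
I=(E_2+E_1^2,\ E_3+E_1^3)\subset R,\qquad P=9q^{-3}+20q^{-1}+20q+9q^3 .
\]

\begin{thm}\label{thm:main}
The map $\kup{\Gd}^i\to\kup{\Gd}$ is an isomorphism, and there is an exact sequence of graded $R$-modules
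\[
0\lra\kup{\Gd}\lra\kup{\Gd}^c\lra (R/I)\{q^{-3}\}\lra 0 .
\]
Furthermore,
\[
\kup{\Gd}\cong R\{P+q^3\}\oplus I\{q^{-3}\},\qquad
\kup{\Gd}_E\cong\kk[E]\{P+2q^3\},\qquad
\kup{\Gd}_0\cong\kk\{P\}.
\]
In particular, $\kup{\Gd}$ is not a free $R$-module, and $\dim J^\flat(\Gd)=58$.
\end{thm}

Both questions above thus have a negative answer, and the conical theory is strictly larger than the original one. The formulas for $\kup{\Gd}_E$ and $\kup{\Gd}_0$ are those suggested by~\cite{Bo1}. Proposition~\ref{prop:allphi} gives the answer for an arbitrary $\phi$. By~(\ref{eq:ineq}), the spaces $J^\flat(\Gd)$ and $J^\sharp(\Gd)$ are not isomorphic. We do not determine $\dim J^\sharp(\Gd)$.

Our second result shows that the ratio $\dim J^\flat(\Gamma)/|\Tait(\Gamma)|$ can be exponentially small in the size of $\Gamma$.

\begin{thm}\label{thm:union}
For every web $\Gamma$ the natural map $\kup{\Gd}_0\otimes\kup{\Gamma}_0\to\kup{\Gd\sqcup\Gamma}_0$ is an isomorphism. Hence the union of $n$ disjoint dodecahedra, which has $60^n$ Tait colorings, has $\dim J^\flat=58^n$.
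\end{thm}

Over $R$ and over $\kk[E]$ the corresponding statement is false, see Proposition~\ref{prop:notmonoidal}.

In Section~\ref{sec:foams} we express the class of any foam through a small two-dimensional complex, which we call its core. The two moves used there, cancelling singular vertices and cutting necks, come from the evaluation algorithm for closed foams in~\cite{KM1} and from~\cite{KR1}. Recording a foam by its values on boundary colorings also follows~\cite{KR1}. In Section~\ref{sec:dodec} we analyze the cores of lowest degree bounded by $\Gd$ and show that each of them carries exactly two Kempe classes of colorings. This is the main new step, and it gives the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:unions} contains the proof of Theorem~\ref{thm:union}.

\section{Foams with boundary}\label{sec:foams}

\subsection{Tait colorings and signs}
We draw webs on the oriented sphere $\SS^2$. Working in $\RR^2$ gives the same state spaces. A \emph{Tait coloring} $c$ of a web $\Gamma$ labels its edges by $1,2,3$ with three different labels at each vertex. The edges of colors $i$ and $j$ form a union of cycles, whose number is denoted $d_{ij}(c)$. The \emph{Heawood sign}~\cite{He} $\sgn_c(v)$ of a vertex $v$ is $+1$ if the colors $1,2,3$ go counterclockwise around $v$, and $-1$ otherwise. Let $s_i\in S_3$ be the transposition fixing $i$.

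\begin{lem}\label{lem:g}
Given Tait colorings $c$ and $c'$, define $g_v\in S_3$ by requiring that $c'=g_v\circ c$ on the three edges at $v$. The sign of $g_v$ is $\sgn_c(v)\,\sgn_{c'}(v)$. If $v$ and $v'$ are joined by an edge $e$, then $g_{v'}=g_v$ when the two permutations have the same sign, and $g_{v'}=g_v\,s_{c(e)}$ otherwise.
\end{lem}

\begin{proof}
The first claim is the definition of the signs. For the second, note that $g_v^{-1}g_{v'}$ fixes $c(e)$.
\end{proof}

\subsection{Foam evaluation and state spaces}
We recall the definitions of~\cite{KR1}. A \emph{pre-foam} $F$ with boundary $\Gamma$ is a compact two-dimensional PL complex with a collar $\Gamma\times[0,1)$, in which every interior point has a neighbourhood homeomorphic to a disk, to a tripod times an interval, or to the cone over $K_4$. Points of the second kind form \emph{seams}, and cone points are \emph{singular vertices}. The closure of their union is the \emph{seam graph} $s(F)$. The components of $F\setminus s(F)$ are the \emph{facets}. A facet $f$ carries a number $n(f)\ge0$ of dots. A \emph{foam} with boundary $\Gamma$ is a pre-foam properly embedded in the ball bounded by $\SS^2$. Closed foams lie in $\SS^3$, and foams between two webs lie in $\SS^2\times[0,1]$. Foams are regular unless they are called conical.

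A \emph{coloring} $\tilde c$ of a pre-foam labels its facets by $1,2,3$ with three different labels along each seam. The closed facets of colors $i$ and $j$ form a compact surface $F_{ij}(\tilde c)$ containing $s(F)$. If $F$ is a foam, this surface is two-sided, hence orientable. The sum $\sum_{i<j}\chi(F_{ij}(\tilde c))$ does not depend on $\tilde c$, since each facet and each boundary edge lies in two of the three surfaces and $s(F)$ lies in all three. The \emph{degree} $d(F)$ of a colorable pre-foam is twice the number of dots minus this sum.

Let $R'=\kk[X_1,X_2,X_3]$. We also use the ring $\kk[X_1^{1/2},X_2^{1/2},X_3^{1/2}]$, in which $X_i+X_j$ has the square root $X_i^{1/2}+X_j^{1/2}$. Define
\[
\wt(F,\tilde c)=\prod_f X_{\tilde c(f)}^{\,n(f)}\ \prod_{i<j}(X_i+X_j)^{-\chi(F_{ij}(\tilde c))/2}.
\]
The \emph{evaluation} $\kup{F}$ of a closed pre-foam is the sum of the weights of its colorings. For a closed foam, $\kup F$ lies in $R$ and is homogeneous of degree $d(F)$, see~\cite[Theorem~2.17]{KR1}. The state space $\kup{\Gamma}_\phi$ is obtained by the universal construction~\cite{BHMV}. It is the free $S$-module on all foams with boundary $\Gamma$, modulo the kernel of the form $(F,G)_\phi=\phi(\langle\overline{G}F\rangle)$. Here $\overline G$ is the mirror image of $G$.

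To a pre-foam $F$ with boundary $\Gamma$ we attach the function on $\Tait(\Gamma)$ given by
\[
[F](c)=\prod_{i<j}(X_i+X_j)^{d_{ij}(c)/2}\sum_{\tilde c|_\Gamma=c}\wt(F,\tilde c).
\]
It is equivariant: $[F](g\circ c)=g([F](c))$ for $g\in S_3$. Euler characteristics add when surfaces are glued along circles, so
\begin{equation}\label{eq:pairing}
\langle\overline GF\rangle=\sum_{c\in\Tait(\Gamma)}\frac{[F](c)\,[G](c)}{\prod_{i<j}(X_i+X_j)^{d_{ij}(c)}}\,.
\end{equation}

\subsection{Reduced foams}
Given a colored foam, orient each seam so that the colors $1,2,3$ wind around it in the positive direction. The four vertices of a Tait-colored plane $K_4$ have the same Heawood sign. Therefore
\begin{equation}\label{eq:sources}
\text{every singular vertex is a source or a sink of the seam graph.}
\end{equation}
Whether a seam points towards a boundary vertex or away from it is determined by the Heawood sign of that vertex.

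\begin{dfn}
A foam is \emph{reduced} if it has a coloring and none of its seams has both ends at singular vertices.
\end{dfn}

\begin{lem}\label{lem:reduce}
For every colorable foam $F$ there are a reduced foam $F'$ with the same boundary and a bijection between the colorings of $F$ and of $F'$ that preserves weights and boundary colorings. In particular, $[F]=[F']$.
\end{lem}

\begin{proof}
Suppose that a seam has both ends at singular vertices. These vertices are distinct by~(\ref{eq:sources}). A thin ball $B$ around the closed seam, chosen to avoid the dots, has a boundary sphere that meets $F$ in the graph of the triangular prism. Let $Y\subset D^2$ be the triangle with three legs ending on $\partial D^2$. The foam $Y\times[0,1]\subset D^2\times[0,1]$ is a second filling of the prism, and it has no singular vertices. Replace $F\cap B$ by it.

The prism has six Tait colorings. In each of them an edge of either triangle has the color of the opposite edge joining the two triangles. Hence each of them extends uniquely to both fillings. All bicolored surfaces of both fillings are disks: in the first they are two cones joined by a band, and in the second they are products of an arc with $[0,1]$. So the replacement preserves colorings and weights. It removes two singular vertices, and we conclude by induction.
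\end{proof}

Let $F$ be a reduced foam with boundary $\Gamma$. Each component of $s(F)$ is a circle, an \emph{arc} joining two vertices of $\Gamma$, or a \emph{star} joining one singular vertex to four vertices of $\Gamma$. The endpoints of the arcs and stars partition the vertices of $\Gamma$ into \emph{blocks} of size two and four.

Take a thin regular neighbourhood in $F$, free of dots, of the union of $\Gamma$, the arcs and the stars. Its frontier consists of circles lying in facets. Cap each of them with a disk. The resulting pre-foam $F^\circ$ with boundary $\Gamma$ is the \emph{core} of $F$. We do not claim that it embeds in the ball. Every facet of $F^\circ$ is a disk that contains an edge of $\Gamma$, because every seam of $F^\circ$ ends on $\Gamma$. Hence a Tait coloring $c$ of $\Gamma$ has at most one extension to $F^\circ$, which we also denote by $c$.

\begin{prop}\label{prop:core}
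For a reduced foam $F$ with boundary $\Gamma$ there is a polynomial $h$ over $R$, in variables indexed by the edges $e$ of $\Gamma$, such that
\begin{equation}\label{eq:core}
[F](c)=h\big((X_{c(e)})_e\big)\prod_{i<j}(X_i+X_j)^{\left(d_{ij}(c)-\chi(F^\circ_{ij}(c))\right)/2}
\end{equation}
if $c$ extends to $F^\circ$, and $[F](c)=0$ otherwise. The exponents in~\textup{(\ref{eq:core})} are nonnegative, and $[F]$ takes values in $R'$.
\end{prop}

\begin{proof}
The polynomial $K(x,y)=x^2+xy+y^2+E_1(x+y)+E_2$ satisfies
\[
K(X_i,X_j)=0,\qquad K(X_i,X_i)=(X_i+X_j)(X_i+X_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Cut a pre-foam along a two-sided circle in a facet, cap both sides with disks, and decorate the two disks by $K(x,y)$, where $x$ and $y$ stand for a dot on either disk. Colorings that differ on the two disks contribute zero. If both disks have color $i$, then $\chi(F_{ij})$ and $\chi(F_{ik})$ have increased by $2$, and the factor $K(X_i,X_i)$ compensates for this. So this \emph{neck cutting} does not change the function $[F]$.

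Cut all the necks along the frontier of a thin regular neighbourhood of $\Gamma\cup s(F)$. Since $F$ has a coloring, its facets are orientable and the three sheets along a circular seam are not permuted. We therefore get an $R$-linear combination of dotted copies of the disjoint union of $F^\circ$, some $\Theta$-foams and some closed orientable surfaces. The closed components can be embedded in $\SS^3$, so they evaluate to elements of $R$. A dot on a facet of $F^\circ$ contributes $X_{c(e)}$, where $e$ is any edge in that facet. This gives~(\ref{eq:core}).

Every component of $F^\circ_{ij}(c)$ has nonempty boundary, so $\chi(F^\circ_{ij}(c))\le d_{ij}(c)$. Thus $[F](c)^2\in R'$. The bicolored surfaces of $F$ itself are orientable with $d_{ij}(c)$ boundary circles, so the definition of $[F](c)$ shows that it lies in the fraction field of $R'$. As $R'$ is integrally closed, $[F](c)\in R'$.
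\end{proof}

\section{State space of the dodecahedron}\label{sec:dodec}

\subsection{Tait colorings of the dodecahedron}\label{sec:taitd}
Write $\FF_4=\{0,1,2,3\}$ with $2=\omega$ and $3=\omega^2$, so that the three colors are the nonzero elements of $\FF_4$. The affine maps $z\mapsto az+b$ form the alternating group $A_4$, which acts simply transitively on ordered pairs of distinct elements. Call $(i,j,k,l)$ \emph{even} if it is an even permutation of $(0,1,2,3)$.

Label the vertices of $\Gd$ by $t_i$, $w_i$ and $x_{ij}$, for $i\ne j$ in $\FF_4$, as in Figure~\ref{fig:dodec}. For each even $(i,j,k,l)$, the vertex $x_{ij}$ is adjacent to $w_j$, $x_{kl}$ and $t_i$, and
\[
f_{ij}=(t_i,\,x_{ij},\,x_{kl},\,w_l,\,x_{il})
\]
is a face. The group $A_4$ acts on the indices and hence on $\Gd$, by rotations since it has no subgroup of index two. The antipodal map is $t_i\leftrightarrow w_i$, $x_{ij}\leftrightarrow x_{ji}$.

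\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={inner sep=1.5pt, font=\small}]
\node (t0) at (54:1.1) {$t_0$};
\node (x01) at (126:1.1) {$x_{01}$};
\node (x23) at (198:1.1) {$x_{23}$};
\node (w3) at (270:1.1) {$w_3$};
\node (x03) at (342:1.1) {$x_{03}$};
\node (w2) at (18:2.4) {$w_2$};
\node (x02) at (54:2.4) {$x_{02}$};
\node (x31) at (90:2.4) {$x_{31}$};
\node (w1) at (126:2.4) {$w_1$};
\node (x21) at (162:2.4) {$x_{21}$};
\node (t2) at (198:2.4) {$t_2$};
\node (x20) at (234:2.4) {$x_{20}$};
\node (x13) at (270:2.4) {$x_{13}$};
\node (t1) at (306:2.4) {$t_1$};
\node (x12) at (342:2.4) {$x_{12}$};
\node (x32) at (18:3.7) {$x_{32}$};
\node (t3) at (90:3.7) {$t_3$};
\node (x30) at (162:3.7) {$x_{30}$};
\node (w0) at (234:3.7) {$w_0$};
\node (x10) at (306:3.7) {$x_{10}$};
\draw[very thick] (w0)--(x30)--(t3)--(x32)--(x10)--(t1)--(x12)--(w2)--(x02)--(x31)--(w1)--(x21)--(t2)--(x23)--(x01)--(t0)--(x03)--(w3)--(x13)--(x20)--(w0);
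\draw[dashed] (x10)--(w0) (x01)--(w1) (x32)--(w2) (x23)--(w3) (x03)--(x12) (x30)--(x21) (x02)--(t0) (x20)--(t2) (x13)--(t1) (x31)--(t3);
\end{tikzpicture}
\caption{The graph $\Gd$. The cycle $H_1$ is thick, and the edges of color $1$ under $c_0$ are dashed.}
\label{fig:dodec}
\end{figure}

Define a Tait coloring $c_0$ by
\[
c_0(x_{ij}w_j)=i+j,\qquad c_0(x_{ij}x_{kl})=\omega(i+j),\qquad c_0(x_{ij}t_i)=\omega^2(i+j).
\]
The map $z\mapsto az+b$ multiplies all colors by $a$. Let $H_n$ be the union of the edges whose color is not $n$. Then $H_1$ is the Hamiltonian cycle
\begin{equation}\label{eq:H1}
\begin{gathered}
w_0,\ x_{30},\ t_3,\ x_{32},\ x_{10},\ t_1,\ x_{12},\ w_2,\ x_{02},\ x_{31},\\
w_1,\ x_{21},\ t_2,\ x_{23},\ x_{01},\ t_0,\ x_{03},\ w_3,\ x_{13},\ x_{20},
\end{gathered}
\end{equation}
and $H_n$ is obtained from $H_1$ by multiplying all indices by $n$.

Starting from $t_0$, the edges of $f_{01}$ have colors $3,2,1,3,2$. So the Heawood sign of $t_0$ is opposite to those of the other four vertices of this face. The group $A_4$ preserves signs. Hence $\sgn_{c_0}$ takes one value on
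\[
T_0=\{t_0,t_1,t_2,t_3\}
\]
and the opposite value on the other sixteen vertices.

The set $T_0$ is one of the ten regular tetrahedra inscribed in the dodecahedron. We use the following classical facts about them, see~\cite[Chapter~III]{Cox}. The symmetries of $\Gd$ permute them transitively. They form two families of five, and each family partitions the vertex set. Two distinct tetrahedra share at most one vertex. The six vertices at distance three from a vertex $v$ make up, together with $v$, the two tetrahedra through $v$. The second tetrahedron through $t_0$ and its antipode are therefore
\[
T_1=\{t_0,x_{13},x_{21},x_{32}\},\qquad T_2=\{w_0,x_{31},x_{12},x_{23}\}.
\]

Transporting $c_0$ by symmetries, we obtain for each tetrahedron $T$ an $S_3$-orbit $\kappa_T$ of six colorings whose signs take one value on $T$ and the other value off $T$. These ten orbits are distinct. Since $\Gd$ has $60$ Tait colorings~\cite[Section~3.2]{KR2}, there are no others. In particular $d_{ij}(c)=1$ for all $c,i,j$, and the orbits $\kappa_T$ are the Kempe classes of $\Gd$.

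\subsection{Cores with three disks}
Let $F$ be a reduced foam with boundary $\Gd$. If $c$ extends to $F^\circ$, each surface $F^\circ_{ij}(c)$ is connected and has one boundary circle. So its Euler characteristic is at most $1$, with equality only for a disk. Call $c$ \emph{minimal} if it extends to $F^\circ$ and all three surfaces are disks. This property depends only on the Kempe class of $c$.

\begin{prop}\label{prop:two}
The number of minimal Kempe classes is $0$ or $2$.
\end{prop}

\begin{proof}
Suppose that there is a minimal coloring. The sum of the three Euler characteristics does not depend on the coloring, so every coloring that extends to $F^\circ$ is minimal. Only the abstract pre-foam $F^\circ$ enters the argument, so we may apply symmetries of $\Gd$ and assume that $c_0$ is minimal. We remain free to apply elements of $A_4$.

\smallskip
\emph{Step 1. Each $t_i$ lies in a block of size two, and its partner belongs to the set $C_i=\{w_i\}\cup\{x_{ij}: j\neq i\}$. The other twelve vertices form three blocks of size four.}

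Let $D_n$ be the bicolored disk bounded by $H_n$. It contains all arcs and stars as disjoint, properly embedded trees. This has the following consequence.
\begin{itemize}
\item[$(*)$] If an open interval of $H_n$ has both endpoints in one block and contains no vertex of that block, then the vertices inside the interval form a union of blocks.
\end{itemize}
Such an interval contains an even number of vertices. So the vertices of a block alternate in parity along $H_n$, where parity refers to position in the cycle. It follows that the two vertices of an arc have equal parity along none of the three cycles. Two vertices of a star have equal parity along $H_n$ exactly when their seams are opposite in $D_n$. This means that the corner between these seams at the singular vertex has color $n$, which happens for exactly one $n$.

By~(\ref{eq:H1}), one of the two parity classes of $H_n$ is $C_0\cup C_n\cup\{t_i: i\ne 0,n\}$. Thus the number of cycles along which two distinct vertices have equal parity is as follows, where $i\neq j$:
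\[
\begin{array}{c|c|c|c|c}
t_i,\ C_i & t_i,\ t_j & C_i,\ C_j & t_i,\ C_j & C_i,\ C_i\\ \hline
0&1&1&2&3
\end{array}
\]
Hence every block of size two has the form $\{t_i,v\}$ with $v\in C_i$, and a block of size four is either equal to $T_0$ or disjoint from it. If $T_0$ were a block, then $(*)$ for the interval of $H_1$ between $t_3$ and $t_1$ would make $\{x_{32},x_{10}\}$ a block, which we have just excluded. This proves the claim.

\smallskip
\emph{Step 2. Up to the action of $A_4$, the partition into blocks is one of the following two.}
\begin{gather*}
\begin{gathered}
\{t_0,w_0\},\quad \{t_1,x_{12}\},\quad \{t_2,x_{23}\},\quad \{t_3,x_{31}\},\\
\{x_{03},w_3,x_{13},x_{20}\},\quad \{x_{01},w_1,x_{21},x_{30}\},\quad \{x_{02},w_2,x_{32},x_{10}\};
\end{gathered}\tag{A}\\[8pt]
\begin{gathered}
\{t_0,x_{01}\},\quad \{t_1,x_{13}\},\quad \{t_2,x_{21}\},\quad \{t_3,x_{32}\},\\
\{w_0,x_{10},x_{20},x_{30}\},\quad \{x_{23},w_3,x_{03},x_{12}\},\quad \{w_2,x_{02},x_{31},w_1\}.
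\end{gathered}\tag{B}
\end{gather*}

Suppose first that some $t_i$ is paired with $w_i$. We may take $i=0$. By $(*)$ and Step~1, the four vertices of $H_1$ that follow $t_0$ in~(\ref{eq:H1}) form a block. The cycles $H_2$ and $H_3$ give two more blocks of size four, and the remaining pairs are forced. This is~(A).

Otherwise each $t_i$ is paired with $x_{i\sigma(i)}$, for a map $\sigma\colon\FF_4\to\FF_4$ without fixed points. Suppose that $\sigma(3)=1$. The interval of $H_1$ between $t_3$ and $x_{31}$ contains the six vertices
\[
x_{32},\ x_{10},\ t_1,\ x_{12},\ w_2,\ x_{02}.
\]
By $(*)$, the vertex $t_1$ is paired with $x_{10}$ or $x_{12}$, and the other four vertices form a block. The quadruple $(3,1,0,2)$ is even, and $A_4$ permutes the three cycles. So whenever $(i,j,k,l)$ is even and $\sigma(i)=j$, one of the following holds:
\begin{itemize}
\item[(a)] $\sigma(j)=k$, and $\{w_l,x_{il},x_{jl},x_{kl}\}$ is a block;
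\item[(b)] $\sigma(j)=l$, and $\{w_l,x_{il},x_{jk},x_{kl}\}$ is a block.
\end{itemize}
In particular $\sigma$ has no cycle of length two, so it has a cycle of length three or four. In case~(a), $l$ is not in the image of $\sigma$.

If $\sigma$ is a $4$-cycle, then $(i,\sigma(i),\sigma^2(i),\sigma^3(i))$ is even for some $i$, since a cyclic shift changes the parity of a quadruple. Then~(a) occurs, contradicting the surjectivity of $\sigma$. So $\sigma$ has a $3$-cycle, and we may assume that it lies on $\{1,2,3\}$.

Suppose that this cycle is $3\mapsto1\mapsto2\mapsto3$. Case~(b) for $(3,1,0,2)$ puts $x_{02}$ in a block of size four. Multiplying the indices by $\omega$ and $\omega^2$, we get the same for $x_{03}$ and $x_{01}$. This leaves no partner for $t_0$.

So the cycle is $1\mapsto3\mapsto2\mapsto1$. Case~(a) for $(1,3,2,0)$ gives the block $\{w_0,x_{10},x_{20},x_{30}\}$. Multiplication by $\omega$ preserves the cycle, so we may assume $\sigma(0)=1$. Case~(b) for $(0,1,2,3)$ gives the block $\{w_3,x_{03},x_{12},x_{23}\}$. The four remaining vertices form the last block. This is~(B).

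\smallskip
\emph{Step 3. There is a second minimal class.}

Put $T=T_2$ in case~(A) and $T=T_1$ in case~(B). Pick $c'\in\kappa_T$, and let $g_v$ be the permutations of Lemma~\ref{lem:g} for $c_0$ and $c'$. The sign of $g_v$ takes one value on the symmetric difference $T_0\triangle T$ and the opposite value on its complement. This symmetric difference is a union of blocks: it consists of all four pairs in~(A), and of the last three pairs in~(B).

Every block other than $\{t_0,w_0\}$ spans a connected subgraph of $\Gd$. By Lemma~\ref{lem:g}, $g_v$ is constant on it. In case~(A), let $g$ be the value on the block $\{x_{03},w_3,x_{13},x_{20}\}$. This block is disjoint from $T_0\triangle T$, while $t_0$ and $w_0$ lie in $T_0\triangle T$. The edges $t_0x_{03}$ and $x_{20}w_0$ both have color $2$, so $g_{t_0}=gs_2=g_{w_0}$. Thus $g_v$ is constant on every block.

The boundary of a facet of $F^\circ$ runs alternately along edges of $\Gd$ and along paths in the seam graph. Two consecutive edges on it have the same color under $c_0$, and the path between them joins two vertices of one block. So they also have the same color under $c'$. Therefore $c'$ assigns a well-defined color to each facet. The three colors along a seam are distinct because the seam ends at a vertex of $\Gd$. Hence $c'$ extends to $F^\circ$ and is minimal.

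\smallskip
\emph{Step 4. There is no third minimal class.}

If $\kappa_T$ is minimal, then Step~1, transported by a symmetry, shows that $T$ consists of one vertex from each of the four blocks of size two. Suppose that there are three such tetrahedra. In each of the four blocks, two of them choose the same vertex. There are only three pairs of tetrahedra, so some pair shares two vertices. This is impossible.
\end{proof}

\subsection{State space}\label{sec:statespace}
Let $L$ be the graded $R$-module of $S_3$-equivariant functions $\xi\colon\Tait(\Gd)\to R'$, with constant functions placed in degree $-3$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:core}, a colorable foam $F$ with boundary $\Gd$ gives an element $[F]\in L$ of degree $d(F)$. Let $M\subset L$ be the $R$-span of these elements.

Fix a vertex of $\Gd$ with edges $e_1,e_2,e_3$, and let $c_T\in\kappa_T$ be the coloring with $c_T(e_i)=i$. The coordinates $\xi_T=\xi(c_T)$ identify $L$ with $R'\{10q^{-3}\}$. The standard basis vectors are the indicator functions $\delta_T$ of the classes $\kappa_T$. A dot next to an edge $e$ multiplies $\xi_T$ by $X_{c_T(e)}$. Taking $e=e_1,e_2,e_3$ shows that $M$ is an $R'$-submodule. Formula~(\ref{eq:pairing}) becomes
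\[
(\xi,\eta)=\sum_T\tr(\xi_T\eta_T),\qquad \tr(z)=\frac{\sum_{g\in S_3}g(z)}{\prod_{i<j}(X_i+X_j)}\in R .
\]
The ring $R'$ is free over $R$ with basis $X_1^aX_2^b$, $a\le2$, $b\le1$, and the form $\tr(zz')$ on it is perfect. This is the state space of the $\Theta$-web, see~\cite[Section~3.1]{KR2}. So $L$ is free of graded rank $10[2][3]$, and its form is perfect.

The module $L$ is the conical state space. Indeed, \cite[Section~3.3]{KR2} shows that $\kup{\Gd}^c$ has a basis consisting of the cones over $\Gd$, adorned by the ten classes $\kappa_T$ and dotted according to the six monomials above. A dotted cone pairs with regular foams and with other cones exactly as the corresponding element $X_1^aX_2^b\,\delta_T$ of $L$ does. Hence $\kup{\Gd}^c=L$ and $\kup{\Gd}^i=M$. Likewise $\kup{\Gd}^c_\phi=L\otimes_RS$.

Let $\varepsilon\colon R'\to\kk[Z]$ be the homomorphism sending each $X_i$ to $Z$. Its kernel is the ideal $(X_1+X_2,\,X_1+X_3)$. It sends $E_n$ to $Z^n$, so its restriction to $R$ is surjective with kernel $I$. Define
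\[
\theta\colon L\lra\kk[Z],\qquad \theta(\xi)=\sum_T\varepsilon(\xi_T).
\]

\begin{prop}\label{prop:kernel}
$M=\ker\theta$.
\end{prop}

\begin{proof}
We first show that $\theta([F])=0$ for every foam $F$. By Lemma~\ref{lem:reduce} we may assume that $F$ is reduced. Extend $\varepsilon$ by $X_i^{1/2}\mapsto Z^{1/2}$ and apply it to~(\ref{eq:core}). If $c$ is not minimal, then either $[F](c)=0$ or some $X_i+X_j$ occurs with a positive exponent. In both cases $\varepsilon([F](c))=0$. If $c$ is minimal, then $\varepsilon([F](c))=\varepsilon\big(h((X_{c(e)})_e)\big)$, which does not depend on $c$. By Proposition~\ref{prop:two}, $\theta([F])$ is an empty sum or a sum of two equal terms. So it vanishes.

For the opposite inclusion we use foams built from four-colorings of the faces, an idea that goes back to~\cite{KM1}. A Tait coloring determines a labelling of the faces by $\FF_4$, unique up to adding a constant, in which the color of an edge is the sum of the two adjacent labels. For $c_0$ the face $f_{ij}$ has label $j$. For a vertex $v$, let $\Sigma_v$ be the set of faces that avoid $v$, its neighbours and its antipode. It consists of three disjoint faces, which cover the other fifteen vertices, so it determines $v$. We have $\Sigma_{t_j}=\{f_{ij}:i\ne j\}$. By symmetry, the four label classes of a coloring in $\kappa_T$ are the sets $\Sigma_v$ with $v\in T$.

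In a collar $\SS^2\times[0,1]$ of the boundary of the ball, let $F_v$ be the union of $\Gd\times[0,1]$ and the nine faces not in $\Sigma_v$, placed on the inner sphere. This is a foam with boundary $\Gd$. Reading off the colors of the nine faces identifies the colorings of $F_v$ with the proper labellings of the faces of $\Gd$ whose zero set is $\Sigma_v$. So a coloring in $\kappa_T$ extends to $F_v$ if and only if $v\in T$, and then it extends uniquely. The bicolored surface omitting color $n$ is the union of an annulus over a Hamiltonian cycle and of the faces with labels different from $0$ and $n$. These faces fill one side of the cycle, so the surface is a disk. Thus
\[
[F_v]=\delta_T+\delta_{T'},
\]
where $T$ and $T'$ are the two tetrahedra through $v$.

Join two tetrahedra when they share a vertex. This gives a simple bipartite $4$-regular graph on ten vertices. Each of its components has at least eight vertices, so it is connected. Since $M$ is an $R'$-submodule, it contains every $\xi$ with $\sum_T\xi_T=0$. It remains to see that the ideal
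\[
\mathfrak j=\Big\{\sum\nolimits_T\xi_T:\ \xi\in M\Big\}\subset R'
\]
contains $\ker\varepsilon$. Adding a dot to $F_v$ shows that $X_{c_T(e)}+X_{c_{T'}(e)}\in\mathfrak j$ for every edge $e$. Suppose that all these linear forms lie in $\{0,X_i+X_j\}$ for a single pair $\{i,j\}$. Then $c_T$ and $c_{T'}$ have the same $\{i,j\}$-colored Hamiltonian cycle. They agree at our fixed vertex, so they are equal, a contradiction. Hence $\mathfrak j$ contains two different forms $X_i+X_j$, and these generate $\ker\varepsilon$.
\end{proof}

We now split off the part of $L$ on which the regular and the conical theories differ. Choose a homogeneous $R$-basis $z_1=1,z_2,\dots,z_6$ of $R'$ with $\varepsilon(z_r)=0$ for $r\ge2$, by subtracting powers of $E_1$ from the monomial basis. Let $z_1^*,\dots,z_6^*$ be the dual basis with respect to $\tr$. Expanding $z\in R'$ in the basis $z_r$ gives $\varepsilon(z)=\varepsilon(\tr(z_1^*z))$. Put
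\[
\beta=\delta_{T_0},\qquad \tau=\sum_T z_1^*\,\delta_T .
\]
These elements have degrees $-3$ and $3$, and $\theta(\xi)=\varepsilon((\xi,\tau))$. Moreover,
\[
(\beta,\beta)=\tr(1)=0,\qquad(\beta,\tau)=1,\qquad(\tau,\tau)=10\,\tr\big((z_1^*)^2\big)=0 .
\]
Let $U$ be the orthogonal complement of $\beta$ and $\tau$. It is a graded direct summand of $L$, hence free, of graded rank $10[2][3]-q^{-3}-q^3=P$. The form on $U$ is perfect. Proposition~\ref{prop:kernel} says that $M=\{\xi:(\xi,\tau)\in I\}$, that is,
\begin{equation}\label{eq:split}
L=U\oplus R\tau\oplus R\beta,\qquad M=U\oplus R\tau\oplus I\beta .
\end{equation}

\begin{prop}\label{prop:allphi}
Let $\phi\colon R\to S$ be a graded homomorphism and $\fa=\phi(I)S$. Regular foams span the submodule $S\{P+q^3\}\oplus\fa\{q^{-3}\}$ of $\kup{\Gd}^c_\phi$, and
\[
\kup{\Gd}_\phi\ \cong\ S\{P\}\ \oplus\ (S/\Ann\,\fa)\{q^3\}\ \oplus\ \fa\{q^{-3}\}.
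\]
\end{prop}

\begin{proof}
By~(\ref{eq:split}), the span of the regular foams in $L\otimes_RS$ is $(U\otimes_RS)\oplus S\tau\oplus\fa\beta$. The state space $\kup{\Gd}_\phi$ is the quotient of this span by the kernel of the restricted form. The summand $U\otimes_RS$ carries a perfect form and is orthogonal to the other two. On those, $(s\tau+a\beta,\,s'\tau+a'\beta)=sa'+as'$. So the kernel is $(\Ann\,\fa)\,\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\phi=\mathrm{id}_R$, $\phi_E$ and $\phi_0$ the ideal $\fa$ is $I$, $(E)$ and $0$, respectively. Proposition~\ref{prop:allphi} gives the three formulas. In the first case $\Ann\,\fa=0$, so $\kup{\Gd}=M=\kup{\Gd}^i$, and the exact sequence follows from~(\ref{eq:split}). The ideal $I$ needs two generators. Hence $\kup{\Gd}$ has rank $60$ but needs $61$ generators, and it is not free.
\end{proof}

Over $\kk$, the three spaces in~(\ref{eq:twomaps}) have dimensions $60$, $59$ and $58$, so neither map is an isomorphism.

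\section{Disjoint unions}\label{sec:unions}

Let $\Phi$ be a foam from $\Gd$ to $\Gd$. Denote by $\Phi(c',c)$ the sum of the weights of its colorings that restrict to $c$ at the bottom and to $c'$ at the top. Then $\Phi$ acts on $L=\kup{\Gd}^c$ by
\[
(\Phi\xi)(c')=\sum_c\Phi(c',c)\,\xi(c),
\]
and it preserves $M$. The mirror image $\overline\Phi$ has the transposed matrix and acts as the adjoint of $\Phi$. Set $\lambda(\Phi)=\phi_0((\Phi\beta,\tau))\in\kk$.

\begin{lem}\label{lem:lambda}
$\lambda(\Phi)=\lambda(\overline\Phi)$.
\end{lem}

\begin{proof}
By symmetry we may assume $\lambda(\Phi)\ne0$. Then $\Phi$ is colorable and has degree zero. By Lemma~\ref{lem:reduce} we may assume that it is reduced. Each $\Phi\delta_T$ has degree $-3$, so it is a $\kk$-linear combination of the functions $\delta_{T'}$. Since $\delta_T+\beta\in M$ and $\Phi$ preserves $M$,
\begin{equation}\label{eq:lambda}
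\theta(\Phi\delta_T)=\theta(\Phi\beta)=\lambda(\Phi)\neq0\qquad\text{for all }T.
\end{equation}
In particular, every Tait coloring of the bottom web extends to $\Phi$.

Suppose that two bottom vertices $v\ne v'$ lie on the same arc or star. By~(\ref{eq:sources}), the product $\sgn_c(v)\,\sgn_c(v')$ then has the same value for all $c$ that extend, namely $-1$ for an arc and $+1$ for a star. But some tetrahedron contains neither vertex, and some tetrahedron contains $v$ and not $v'$. So the product takes both values, a contradiction.

Thus each arc or star contains at most one bottom vertex. There are twenty vertices at each end, so $\Phi$ has twenty arcs running from the bottom to the top, and no other arcs or stars. In a coloring of $\Phi$ the two boundary colorings therefore determine each other. We get an $S_3$-equivariant bijection $\pi$ of $\Tait(\Gd)$ such that $\Phi(c',c)=0$ unless $c'=\pi(c)$. By~(\ref{eq:lambda}), $\Phi(\pi(c),c)=\lambda(\Phi)$ for all $c$. Transposing, we find that $\overline\Phi\beta=\lambda(\Phi)\,\delta_T$ for some $T$. Hence $\lambda(\overline\Phi)=\lambda(\Phi)$.
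\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Here $\Gd$ lies in a disk $D\subset\SS^2$ disjoint from $\Gamma$, and the map is given by the disjoint union of foams. It preserves the bilinear forms, which are nondegenerate, so it is injective.

Let $u_1,\dots,u_{58}$ and $u_1^*,\dots,u_{58}^*$ be dual homogeneous bases of $U$. Since $U\subset M$, we may regard them as linear combinations of regular foams. Let $F$ be a foam with boundary $\Gd\sqcup\Gamma$. Capping off $\Gd$ with the mirror image of $u_r^*$ gives a linear combination $F_r$ of foams with boundary $\Gamma$. We claim that
\begin{equation}\label{eq:decomp}
F=\sum_{r=1}^{58}u_r\sqcup F_r\qquad\text{in }\kup{\Gd\sqcup\Gamma}_0 ,
\end{equation}
which proves surjectivity.

Let $G$ be any foam with boundary $\Gd\sqcup\Gamma$. Cutting $\SS^3$ open along $D$ gives a ball $D\times[0,1]$. This turns the closed foam $\overline GF$ into a foam $\Phi$ from $\Gd$ to $\Gd$, whose top boundary we take on the side of $F$. We have $\langle\overline GF\rangle=\sum_c\Phi(c,c)$. A basis of $L$ has an invertible Gram matrix, so it is also a basis of the space of all functions from $\Tait(\Gd)$ to the fraction field of $R'$. Hence $\sum_c\Phi(c,c)$ is the trace of $\Phi$ on $L$, and by~(\ref{eq:split})
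\[
\langle\overline GF\rangle=\sum_{r=1}^{58}(\Phi u_r,u_r^*)+(\Phi\beta,\tau)+(\Phi\tau,\beta).
\]
The term $(\Phi u_r,u_r^*)$ is the pairing of $u_r\sqcup F_r$ with $G$. Under $\phi_0$ the last two terms become $\lambda(\Phi)+\lambda(\overline\Phi)$, which is zero by Lemma~\ref{lem:lambda}. So the two sides of~(\ref{eq:decomp}) pair equally with every $G$. The dimension count follows by induction on $n$.
\end{proof}

\begin{prop}\label{prop:notmonoidal}
For $\phi=\mathrm{id}_R$ and for $\phi=\phi_E$, the natural map
\[
\kup{\Gd}_\phi\otimes_S\kup{\Gd}_\phi\lra\kup{\Gd\sqcup\Gd}_\phi
\]
is not surjective. For $\phi=\mathrm{id}_R$ it is not injective either.
\end{prop}

\begin{proof}
The web $\Gd$ is isotopic to its mirror image, so bending $\Gd\times[0,1]$ gives a foam with boundary $\Gd\sqcup\Gd$. If this foam were in the image, there would be finitely many elements $a_r,b_r\in\kup{\Gd}_\phi$ with $\xi=\sum_r(a_r,\xi)\,b_r$ for all $\xi\in\kup{\Gd}_\phi$. Every linear functional on $\kup{\Gd}_\phi$ would then be the pairing with an element of $\kup{\Gd}_\phi$. In both cases $\kup{\Gd}_\phi=(U\otimes_RS)\oplus S\tau\oplus\fa\beta$ with $\fa\ne S$. The coefficient of $\tau$ is a functional with value $1$ on $\tau$, whereas all pairings with $\tau$ lie in $\fa$. This is a contradiction.

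For $\phi=\mathrm{id}_R$, the source has a direct summand isomorphic to a shift of $I\otimes_RI$. This module has rank one and needs four generators, while its quotient $I^2$ needs three. So it has nonzero torsion. The target is torsion-free, because pairing with foams embeds it in a product of copies of $R$.
\end{proof}

\end{document}
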